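\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\sNis}{{\mathrm{sNis}}}
\newcommand{\dNis}{{\mathrm{dNis}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\triv}{\mathrm{triv}}
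\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\RSCNis}{\mathbf{RSC}_{\Nis}}
\newcommand{\uMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\CItspNis}{\mathbf{CI}^{\tau,sp}_{\Nis}}
\newcommand{\omegaCI}{\underline{\omega}^{\mathbf{CI}}}
\newcommand{\lSm}{\mathbf{lSm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\lCor}{\mathbf{lCor}}
\newcommand{\dNST}{\mathbf{Shv}^{\mathrm{ltr}}_{\dNis}}
\newcommand{\lDMeff}{\mathbf{logDM}^{\mathrm{eff}}}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\Flog}{F^{\log}}
\newcommand{\Glog}{G^{\log}}

\title[Reciprocity sheaves as logarithmic motives]{Reciprocity sheaves as logarithmic motives:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
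S. Saito proved that reciprocity sheaves embed, exactly and fully faithfully, into strictly cube-invariant sheaves with logarithmic transfers, so that their Nisnevich cohomology is representable in $\lDMeff$. We derive this theorem directly from his earlier theorem on the cube-invariance of cohomology with modulus. The argument rests on one explicit homotopy and on the trace along a double cover $\P^1\times\P^1\to\P^2$. It makes no use of higher local symbols, projective pushforwards, Cousin complexes or affine vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $k$ is a perfect field of arbitrary characteristic. Let $\Sm$ be the category of smooth separated $k$-schemes of finite type, and let $\NST$ be the category of Nisnevich sheaves with transfers on $\Sm$. Voevodsky \cite{voe} showed that the cohomology of an $\A^1$-invariant object of $\NST$ is representable in his category of motives. This excludes sheaves such as $\mathbf{G}_a$, $\Omega^i$ and $W_m\Omega^i$. They belong to the larger category $\RSCNis\subset\NST$ of \emph{reciprocity sheaves} of Kahn, Saito and Yamazaki \cite{ksy}.

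Binda, Park and {\O}stv{\ae}r \cite{bpo} constructed a category of motives in which $\A^1$ is replaced by $\bcube=(\P^1,\infty)$. They start from the category $\dNST$ of dividing Nisnevich sheaves with log transfers and form a localization $L^{\bcube}:D(\dNST)\to\lDMeff$. Every log smooth fs log scheme $\fX$ over $k$ has a motive $M(\fX)\in\lDMeff$. A sheaf $\sF\in\dNST$ is \emph{strictly $\bcube$-invariant} if $H^i_\dNis(\fX,\sF)\to H^i_\dNis(\fX\times\bcube,\sF)$ is bijective for all $\fX$ and $i$. We give a new proof of the following result.

\begin{thm}[Saito \cite{slog}]\label{main}
There is an exact and fully faithful functor
\[\Log:\RSCNis\to\dNST\]
whose values are strictly $\bcube$-invariant, together with isomorphisms
\[H^i_\Nis(X,F_X)\simeq\Hom_{\lDMeff}\big(M(X,\triv),L^{\bcube}\Log(F)[i]\big),\]
natural in $F\in\RSCNis$ and $X\in\Sm$. Here $\triv$ is the trivial log structure.
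\end{thm}

Our functor is Saito's: one extends $F$ to a sheaf on modulus pairs and evaluates it on pairs with reduced modulus. One must then show that the result has log transfers, that its cohomology is unchanged by log modifications, and that it depends exactly on $F$.

In \cite{slog} the first point is proved with the higher local symbols of \cite{rs}, which are built on the projective pushforwards of \cite{brs}. The second uses the blowup theorem and the affine vanishing theorem of \cite[\S2]{brs}. The first and the third also use a purity theorem for reduced moduli, obtained by computing local cohomology. Later, Koizumi \cite{koi} proved a general criterion for blowup invariance, using $\mathbb{Q}$-divisors and traces along finite covers. Its hypotheses include affine vanishing and a continuity condition. Koizumi, Miyazaki and Saito \cite{kms} represent the cohomology of reciprocity sheaves in a motivic category of $\mathbb{Q}$-modulus pairs, and recover Saito's functor after forgetting log transfers.

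Apart from the foundations of the two theories, the proof below has a single input: the $\bcube$-invariance of Nisnevich cohomology with modulus, proved in \cite{spur} and recalled as Theorem \ref{cube}. This is a deep theorem, and we do not reprove it. It is equally an input of \cite{slog}. We use no result of \cite{slog}, \cite{brs}, \cite{rs}, \cite{koi} or \cite{kms}.

\medbreak
The paper is arranged as follows.

In \S\ref{prelim} we state what we need about modulus sheaves.

In \S\ref{local} we study sections over henselian local schemes. A sheaf on $\P^1_S$ supported on the zero section, with $S$ henselian local, has its stalk as its cohomology. Combined with Theorem \ref{cube}, this remark gives the exactness of $\Log$. It also shows that local sections are pulled back from powers of $(\P^1,0+\infty)$, which is a variant of a lemma in \cite[\S4]{slog}.

In \S\ref{transfers} we construct log transfers. Up to a constant term, the correspondence ``take all $N$-th roots'' acts as the identity on sections over $(\P^1,0+\infty)$, while it divides the modulus by $N$. The underlying principle is the tame case of the motivic Hasse--Arf theorem of Koizumi and Miyazaki \cite{km}; see also \cite[\S9.3]{kms} for a closely related statement. We verify what we need by writing down a homotopy.

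In \S\ref{blowups} we prove invariance under blowing up the intersection of two boundary components. As in \cite{brs}, \cite{slog} and \cite{koi}, we use the ruling of the blown-up plane. The new point is to work with $\P^2$ instead of $\A^2$, and to kill the resulting obstruction by a trace from $\bcube\otimes\bcube$.

In \S\ref{logsheaves} we deduce Theorem \ref{main}. Centers of codimension two suffice, by a classical combinatorial lemma (\cite{dp}, \cite{gow}).

\section{Preliminaries}\label{prelim}

References for this section are \cite{kmsyI}, \cite{ksy} and \cite[\S1]{spur}. Sheaves and cohomology on schemes refer to the Nisnevich topology.

\begin{enumerate}
\item A \emph{modulus pair} $\sX=(X,D)$ consists of a separated $k$-scheme $X$ of finite type and an effective Cartier divisor $D$ such that $\sX^\circ=X-|D|$ is smooth. For a second pair $\sY=(Y,E)$ and $N\geq1$, put
\[\sX\otimes\sY=(X\times Y,\;D\times Y+X\times E),\qquad \sX^{(N)}=(X,ND).\]
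We write
\[\bcube=(\P^1,\infty)\simeq(\P^1,0),\qquad \sT=(\P^1,0+\infty).\]

\item The group $\uMCor(\sY,\sX)\subset\Cor(\sY^\circ,\sX^\circ)$ is generated by the prime correspondences whose closure $V\subset Y\times X$ is proper over $Y$ and satisfies $E\geq D$ after pullback to the normalization of $V$. These groups are stable under composition and tensor product (\cite[\S1.2]{kmsyI}, \cite[Lem.~2.1.3]{kmsyIII}). On a normal scheme an inequality of divisors can be divided by $N$, so
\begin{equation}\label{scale}
\uMCor(\sY^{(N)},\sX^{(N)})=\uMCor(\sY,\sX).
\end{equation}

\item\label{defCI} Let $\CItspNis$ be the category of additive presheaves $F$ on $\uMCor$ with the following properties for every $\sX=(X,D)$.
\begin{enumerate}
\item[(a)] The presheaf $F_\sX:U\mapsto F(U,D_{|U})$ is a sheaf on $X_\Nis$.
\item[(b)] The map $F(\sX)\to F(\sX\otimes\bcube)$ is bijective.
\item[(c)] The map $F(\sX)\to F(\sX^\circ,\emptyset)$ is injective (semipurity).
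\item[(d)] $F$ is left Kan extended from proper pairs. Equivalently, $F(\sX)=\varinjlim_mF(\overline X,\overline D+m\Sigma)$ whenever $\overline X$ is proper and $\overline D,\Sigma$ are effective Cartier divisors with $X=\overline X-|\Sigma|$ and $\overline D_{|X}=D$.
\end{enumerate}
By (c) we regard $F(\sX)$ as a subgroup of $F(\sX^\circ):=F(\sX^\circ,\emptyset)$, and we compute all pullbacks on interiors. We put $H^i(\sX,F)=H^i(X,F_\sX)$.

\item\label{FT} If $F\in\CItspNis$, then $F(\sT\otimes-)\in\CItspNis$. Conditions (a), (b) and (c) are immediate, and (d) holds because $\P^1$ is proper.

\item\label{omega} The category $\RSCNis$ is an abelian subcategory of $\NST$, with the same notion of exactness \cite[Th.~0.1]{spur}. There is an additive functor $\omegaCI:\RSCNis\to\CItspNis$ with $(\omegaCI F)(X,\emptyset)=F(X)$, naturally in $F$ and compatibly with transfers (\cite[Pr.~2.3.7]{ksy}, \cite[Th.~0.4]{spur}; see \cite[\S1]{ms}).

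\item\label{localpair} We call $(X,D)$ a \emph{reduced pair} if $X\in\Sm$ and $D$ is a reduced simple normal crossing divisor. The henselization of a reduced pair at a point is called a \emph{local pair}. As $k$ is perfect, a local pair has the form
\begin{equation}\label{coords}
\big(\Spec K\{t_1,\dots,t_n\},\ \{t_1\cdots t_r=0\}\big),
\end{equation}
where $K$ is the residue field and $K\{t_1,\dots,t_n\}$ is the henselization of $K[t_1,\dots,t_n]$ at the origin. We call $r$ the number of \emph{branches}. Presheaves are extended by colimits to limits of pairs along affine \'etale maps, such as $\sW\otimes\sS$ with $\sS$ local. Cohomology commutes with these limits.

\item\label{support} Let $S$ be a henselian local closed subscheme of a scheme $P$. Let $C$ be a bounded below complex of sheaves on $P$ which is acyclic on $P-S$. Then $H^i_S(P,C)=H^i(P,C)$, and this group is the stalk of $\mathcal H^i(C)$ at the closed point of $S$. Indeed, $C$ is quasi-isomorphic to the direct image of $C_{|S}$, and taking sections over $S$ is taking that stalk.
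\end{enumerate}

\begin{thm}[{\cite[Th.~0.6]{spur}}]\label{cube}
Let $F\in\CItspNis$ and let $\sX$ be a reduced pair. Then the projection induces isomorphisms
\[H^i(\sX,F)\simeq H^i(\bcube\otimes\sX,F)\quad\text{for all } i\geq0.\]
\end{thm}

In particular, for a local pair $\sS$ we have
\begin{equation}\label{cubelocal}
H^i(\bcube^{\otimes m}\otimes\sS,F)=0\quad\text{for } i>0,\ m\geq0.
\end{equation}

\section{Local sections with reduced modulus}\label{local}

Let $\sX=(X,D)$ be the local pair \eqref{coords}. If $r>0$, we put $D'=\{t_2\cdots t_r=0\}\subset X$ and
\[\sS=(S,E)=\big(\Spec K\{t_2,\dots,t_n\},\ \{t_2\cdots t_r=0\}\big).\]
Using $t_1$ as a coordinate on $\P^1$, we identify $X$ with the henselization of $\P^1\times S$ at the closed point of $0\times S$. Every local pair occurs as such an $\sS$.

\begin{prop}\label{acyclic}
Let $C$ be a bounded complex of objects of $\CItspNis$. If the complex of sheaves $C_{(U,\emptyset)}$ is acyclic for every $U\in\Sm$, then $C_\sY$ is acyclic for every reduced pair $\sY$.
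\end{prop}

\begin{proof}
We show that $C(\sX)$ is acyclic for every local pair $\sX$, by induction on the number $r$ of branches. The case $r=0$ is the hypothesis. For $r>0$ we compute the hypercohomology of $C_{(\P^1,0)\otimes\sS}$ in two ways.

Away from $0\times S$ the modulus has at most $r-1$ branches at each point, so the complex is acyclic there. By \S\ref{prelim}(\ref{support}), its hypercohomology is $H^*(C(\sX))$. On the other hand, by Theorem \ref{cube} its terms have no higher cohomology, and their global sections form the complex $C(\sS)$. Hence $H^*(C(\sX))\simeq H^*(C(\sS))$, which vanishes by induction.
\end{proof}

\begin{lemma}\label{line}
Let $F\in\CItspNis$ and assume $r>0$.
\begin{itemize}
\item[(1)] $H^i(\sT\otimes\sS,F)=0$ for $i>0$.
\item[(2)] The map $F(\sT\otimes\sS)\to F(X,D)/F(X,D')$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
Semipurity gives an exact sequence of sheaves on $\P^1\times S$,
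\[0\to F_{\bcube\otimes\sS}\to F_{\sT\otimes\sS}\to Q\to0,\]
with $Q$ supported on $0\times S$. By \S\ref{prelim}(\ref{support}), $Q$ has no higher cohomology and $H^0(Q)=F(X,D)/F(X,D')$. Both assertions now follow from the long exact sequence and \eqref{cubelocal}.
\end{proof}

\begin{prop}\label{generate}
For $F\in\CItspNis$, pullback along
\[g=(t_1,\dots,t_r,\id_X):\sX\to\sT^{\otimes r}\otimes(X,\emptyset)\]
is a surjection $F(\sT^{\otimes r}\otimes(X,\emptyset))\to F(\sX)$.
\end{prop}

\begin{proof}
We use induction on $r$, for all $F$ at once. The case $r=0$ is trivial. For $r>0$, factor $g$ as
\[\sX\xrightarrow{\ h\ }\sT\otimes(X,D')\xrightarrow{\ \id\otimes g'\ }\sT\otimes\sT^{\otimes(r-1)}\otimes(X,\emptyset),\]
where $h=(t_1,\id_X)$ and $g'=(t_2,\dots,t_r,\id_X)$. The map $(\id\otimes g')^*$ is surjective by the induction hypothesis for $F(\sT\otimes-)$, which applies by \S\ref{prelim}(\ref{FT}). The natural maps $\sX\to(X,D')$ and $\sX\to\sT\otimes\sS$ both factor through $h$. So $h^*$ is surjective by Lemma \ref{line}(2).
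\end{proof}

\section{Logarithmic transfers}\label{transfers}

In this section $F\in\CItspNis$. Let $\sX=(X,D)$ and $\sY=(Y,E)$ be reduced pairs. We say that $\alpha\in\Cor(\sY^\circ,\sX^\circ)$ has \emph{finite closure} if the closure in $Y\times X$ of each of its components is finite over $Y$. No inequality between $D$ and $E$ is required.

\begin{thm}\label{tame}
If $\alpha$ has finite closure, then $\alpha^*F(\sX)\subset F(\sY)$.
\end{thm}

For the proof we introduce one correspondence. Let $N$ be an odd positive integer. Write $t$ and $u$ for the coordinates on the source and the target of a correspondence from $\Gm$ to $\Gm$, and put
\[\theta_N=\{u^N=t\}-(N-1)\{u=1\}\in\Cor(\Gm,\Gm).\]
The closure of $\{u^N=t\}$ is the projective $u$-line, on which the modulus of the source pulls back to $N(0+\infty)$. On the closure of $\{u=1\}$ the modulus of the target pulls back to zero. Therefore
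\begin{equation}\label{theta}
\theta_N\in\uMCor(\sT,\sT^{(N)})\subset\uMCor(\sT,\sT).
\end{equation}

\begin{lemma}\label{roots}
For every modulus pair $\sW$, the correspondence $\theta_N\otimes\id_\sW$ acts as the identity on $F(\sT\otimes\sW)$.
\end{lemma}

\begin{proof}
The polynomials
\[P_0=(u-t)(u-1)^{N-1},\qquad P_1=u^N-t\]
are both monic of degree $N$ in $u$, with constant term $-t$. So the equation $(1-\lambda)P_0+\lambda P_1=0$ defines a closed subscheme of $(\Gm\times\A^1)\times\Gm$ which is finite and flat over $\Gm\times\A^1=\Spec k[t^{\pm1},\lambda]$. Its cycle $H\in\Cor(\Gm\times\A^1,\Gm)$ satisfies
\[H_{|\lambda=1}-H_{|\lambda=0}=\theta_N-\id.\]

We claim that $H\in\uMCor((\Gm,\emptyset)\otimes\bcube,\sT)$. Properness is automatic. Take a component of $H$, normalize its closure in $\Gm\times\P^1\times\P^1$, and let $v$ be the valuation of a prime divisor on the result. Then $v(t)=0$, and we must show that $-v(\lambda)\geq|v(u)|$ whenever $v(u)\neq0$. On $H$ we have
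\[P_0=\lambda(P_0-P_1),\]
and $P_0-P_1$ is a $k[t]$-linear combination of $u,\dots,u^{N-1}$.
\begin{itemize}
\item If $v(u)>0$, then $v(P_0)=0$ and $v(P_0-P_1)\geq v(u)$. So $v(\lambda)\leq-v(u)$.
\item If $v(u)<0$, then $v(P_0)=Nv(u)$ and $v(P_0-P_1)\geq(N-1)v(u)$. So $v(\lambda)\leq v(u)$.
\end{itemize}
This proves the claim.

Let $b\in F(\sT\otimes\sW)$. By $\bcube$-invariance, the restrictions of $(H\otimes\id)^*b$ to $\lambda=0$ and $\lambda=1$ agree. So $(\theta_N\otimes\id)^*b-b$ vanishes in $F((\Gm,\emptyset)\otimes\sW)$, and it is zero by semipurity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Let $a\in F(\sX)$.

\medbreak\noindent{\bf Step 1:} Suppose that $a=g^*b$ with $g\in\uMCor(\sX,\sM)$ and $b\in F(\sM)$, where $\sM=\sT^{\otimes r}\otimes(X,\emptyset)$.

A component of $\alpha$ is finite over $\sY^\circ$, hence closed in $\sY^\circ\times X$. On its closure, the preimage of $|D|$ is therefore contained in that of $|E|$. So $\alpha\in\uMCor(\sY^{(N)},\sX)$ for a large odd $N$. Put $\Theta=\theta_N^{\otimes r}\otimes\id_X$. By \eqref{theta} we have morphisms in $\uMCor$
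\[\sY^{(N)}\xrightarrow{\ \alpha\ }\sX\xrightarrow{\ g\ }\sM\xrightarrow{\ \Theta\ }\sM^{(N)}.\]
By \eqref{scale} their composite belongs to $\uMCor(\sY,\sM)$. Lemma \ref{roots}, applied to each factor $\sT$, gives $\Theta^*b=b$. Hence
\[\alpha^*a=(\Theta\circ g\circ\alpha)^*b\in F(\sY).\]

\medbreak\noindent{\bf Step 2:} We reduce the general case to Step 1.

By Proposition \ref{generate} there is a Nisnevich covering $\{p_j:U_j\to X\}$ such that each $p_j^*a\in F(U_j,p_j^*D)$ has the form considered in Step 1. By \S\ref{prelim}(\ref{defCI})(a) and (c), the condition $\alpha^*a\in F(\sY)$ is Nisnevich local on $Y$.

Pull $\alpha$ back to the henselization $Y^h$ of $Y$ at a point $y$, and let $V\subset Y^h\times X$ be the closure of a component. Then $V$ is integral and finite over $Y^h$, so it is henselian local. Hence $V\to X$ lifts to some $U_j$, and the lift embeds $V$ as a closed subscheme of $Y^h\times U_j$. It follows that, on some Nisnevich neighborhood of $y$, $\alpha$ is a linear combination of correspondences $p_j\circ\beta$ in which $\beta$ has finite closure. Step 1 applies to each $\beta^*(p_j^*a)$.
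\end{proof}

\section{Invariance of cohomology under corner blowups}\label{blowups}

We keep $F\in\CItspNis$. Let $\sX=(X,D)$ be a reduced pair, and let $\rho:Y\to X$ be the blowup along the intersection $Z$ of two distinct irreducible components of $D$. Then $\sY=(Y,(\rho^*D)_{\mathrm{red}})$ is a reduced pair. We call it a \emph{corner blowup} of $\sX$.

\begin{thm}\label{blowup}
For a corner blowup, $\rho^*$ induces $F_\sX\simeq R\rho_*F_\sY$. In particular, $H^i(\sX,F)\simeq H^i(\sY,F)$ for all $i$.
\end{thm}

Let $[w_1:w_2:w_3]$ be coordinates on $\P^2$. Put $L_j=\{w_j=0\}$ and $z=L_1\cap L_2$.

\begin{lemma}\label{trace}
Let $\sS=(S,E)$ be a local pair, $\sX=(X,D)=(\P^2,L_1+L_2)\otimes\sS$ and $Z=z\times S$. Then the map $H^i_Z(X,F_\sX)\to H^i(X,F_\sX)$ is zero for $i>0$.
\end{lemma}

\begin{proof}
The sections $x$, $y$, $1+xy$ of $\mathcal O(1,1)$ have no common zero on $\P^1\times\P^1$. As $\mathcal O(1,1)$ is ample, they define a finite surjective morphism
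\[q:\P^1\times\P^1\to\P^2,\qquad(x,y)\mapsto[x:y:1+xy].\]
We also write $q$ for $q\times\id_S$. Put $\sP=(\P^1,0)\otimes(\P^1,0)\otimes\sS$. Since $q^*(L_1+L_2)\geq\{x=0\}+\{y=0\}$, the transposed graph of $q$ belongs to $\uMCor(\sX,\sP)$. Together with its \'etale base changes, it defines a map of sheaves
\[\Tr:q_*F_\sP\to F_\sX.\]

Let $V=\{x^2y^2\neq1\}\subset\A^2$. The map $q_{|V}$ is \'etale, since its Jacobian in the chart $w_3\neq0$ is $(1-x^2y^2)/(1+xy)^4$. The origin is the only point of $V$ over $z$, so $V$ is a Nisnevich neighborhood of $z$. The diagonal copy of $V$ is open and closed in $V\times_{\P^2}(\P^1\times\P^1)$, and on it $q^*(L_1+L_2)=\{xy=0\}$. Hence, over $V\times S$, the sheaf $q_*F_\sP$ has $F_\sX$ as a direct summand, on which $\Tr$ is the identity. By excision, the top arrow in the following commutative square is surjective.
\[\xymatrix{
H^i_Z(X,q_*F_\sP)\ar[r]^-{\Tr}\ar[d]&H^i_Z(X,F_\sX)\ar[d]\\
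H^i(X,q_*F_\sP)\ar[r]^-{\Tr}&H^i(X,F_\sX)}\]
As $q$ is finite, $q_*$ is exact. So the lower left group is $H^i(\sP,F)$, which vanishes for $i>0$ by \eqref{cubelocal}. Thus the right arrow is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Identify $\sY^\circ$ with $\sX^\circ$. Theorem \ref{tame}, applied to the graph of $\rho$, gives $F(\sX)\subset F(\sY)$. Since $\rho$ is proper and $\rho^*D\geq(\rho^*D)_{\mathrm{red}}$, the transposed graph lies in $\uMCor(\sX,\sY)$, which gives the opposite inclusion. The same holds after \'etale base change, so $F_\sX=\rho_*F_\sY$.

It remains to show that for $i>0$ the stalks of $R^i\rho_*F_\sY$ at points of $Z$ vanish. Such a stalk depends only on the henselization of $\sX$ and the two chosen branches. By \eqref{coords} we may therefore take $\sX$ and $Z$ as in Lemma \ref{trace}, and consider the stalk at the closed point of $Z$.

Projection from $z$ makes $Y$ a $\P^1$-bundle $\pi:Y\to\P^1\times S$. The exceptional divisor is a section of $\pi$, and the strict transforms of $L_1\times S$ and $L_2\times S$ are the preimages of $0\times S$ and $\infty\times S$. So, Zariski locally on $\P^1\times S$, the pair $\sY$ is isomorphic to $\bcube\otimes\sT\otimes\sS$. Theorem \ref{cube} gives $F_{\sT\otimes\sS}\simeq R\pi_*F_\sY$, and Lemma \ref{line}(1) yields
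\begin{equation}\label{ruled}
H^i(\sY,F)=0\quad\text{for } i>0.
\end{equation}

Now consider the distinguished triangle
\[F_\sX\to R\rho_*F_\sY\to B\to F_\sX[1],\qquad B=\tau_{\geq1}R\rho_*F_\sY,\]
and let $i>0$. The complex $B$ is acyclic outside $Z$. By \S\ref{prelim}(\ref{support}), the stalk in question is $H^i_Z(X,B)=H^i(X,B)$. The boundary map
\[H^i(X,B)\to H^{i+1}(X,F_\sX)\]
is injective by \eqref{ruled}. It factors through $H^{i+1}_Z(X,F_\sX)$, so it is zero by Lemma \ref{trace}. Hence $H^i(X,B)=0$.
\end{proof}

The next lemma explains why corner blowups will be enough. It is well known (see \cite{dp} and \cite{gow}), and we include its short proof.

\begin{lemma}\label{monomial}
Let $(X,D)$ be a reduced pair, and let $A_1,\dots,A_m$ be divisors supported on $D$. After pullback along a finite sequence of corner blowups, the $A_j$ are totally ordered in a neighborhood of every point.
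\end{lemma}

\begin{proof}
Inequalities are preserved by pullback, so we may assume $m=2$. Write $A_1-A_2=\sum a_iD_i$, where the $D_i$ are the components of $D$. Call $(D_i,D_j)$ \emph{bad of weight $a_i-a_j$} if $D_i\cap D_j\neq\emptyset$ and $a_i>0>a_j$. We have to remove all bad pairs.

Blow up $D_i\cap D_j$ for a bad pair of maximal weight. This separates $D_i$ from $D_j$. The exceptional components have coefficient $a_i+a_j$, and any $D_l$ whose strict transform meets one of them meets both $D_i$ and $D_j$. If $a_i+a_j>0>a_l$, the new bad pair has smaller weight than the old bad pair $(D_i,D_l)$. If $a_l>0>a_i+a_j$, it has smaller weight than $(D_l,D_j)$. So either the maximal weight drops, or it is attained by fewer pairs. The process therefore stops.
\end{proof}

\section{Passage to logarithmic sheaves with transfers}\label{logsheaves}

Let $\lSm$ be the category of log smooth separated fs log schemes of finite type over $k$. Let $\SmlSm$ be the full subcategory of those with smooth underlying scheme. We need the following foundational facts from \cite{bpo}; see also \cite[\S2]{bm}.

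\begin{enumerate}
\item[(L1)] An object $\fX\in\SmlSm$ is a reduced pair $\sX=(X,D)$ equipped with the compactifying log structure \cite[A.5.10]{bpo}. The product $\fX\times\bcube$ corresponds to $\sX\otimes\bcube$.

\item[(L2)] For $\fX,\fY\in\SmlSm$, restriction embeds the group $\lCor(\fY,\fX)$ of log correspondences in $\Cor(\sY^\circ,\sX^\circ)$, compatibly with composition. The elements of the image have finite closure. For trivial log structures the embedding is bijective \cite[\S2]{bpo}.

\item[(L3)] Every object of $\lSm$ has a log modification lying in $\SmlSm$. Log modifications are stable under base change and induce isomorphisms on dividing Nisnevich cohomology. Restriction from $\lSm$ to $\SmlSm$ is an equivalence on dividing Nisnevich sheaves, both with and without log transfers \cite[\S\S4, 5.1]{bpo}.

\item[(L4)] For a strict Nisnevich sheaf $\sF$ on $\SmlSm$ and $\fX\in\SmlSm$,
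\[\varinjlim_{\fY}H^i_\sNis(\fY,\sF)\simeq H^i_\dNis(\fX,a_\dNis\sF),\]
where $\fY$ runs over the cofiltered ordered set of log modifications of $\fX$ lying in $\SmlSm$ \cite[Th.~5.1.8]{bpo}. Finite sequences of blowups along intersections of boundary components are cofinal in this set \cite[\S4.4]{bpo}.

\item[(L5)] If $\sF\in\dNST$ is strictly $\bcube$-invariant, there is a natural isomorphism \cite[\S5.2]{bpo}
\[H^i_\dNis(\fX,\sF)\simeq\Hom_{\lDMeff}(M(\fX),L^\bcube\sF[i]).\]
\end{enumerate}

For $F\in\CItspNis$ and $\fX\in\SmlSm$ we put, following \cite{slog},
\[\Flog(\fX)=F(\sX)\subset F(\sX^\circ).\]
By (L2) and Theorem \ref{tame}, log correspondences preserve these subgroups. So $\Flog$ is a presheaf with log transfers on $\SmlSm$, functorial in $F$. By \S\ref{prelim}(\ref{defCI})(a) it is a strict Nisnevich sheaf, and $H^i_\sNis(\fX,\Flog)=H^i(\sX,F)$.

\begin{thm}\label{represent}
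For $F\in\CItspNis$, the presheaf $\Flog$ is a dividing Nisnevich sheaf. The object of $\dNST$ that it defines by {\rm(L3)} is strictly $\bcube$-invariant, and for $\fX\in\SmlSm$ there is a natural isomorphism
\[H^i(\sX,F)\simeq\Hom_{\lDMeff}(M(\fX),L^\bcube\Flog[i]).\]
\end{thm}

\begin{proof}
We first check that sequences of corner blowups are cofinal in (L4). Let $Y_m\to\dots\to Y_0=X$ be a sequence of blowups along intersections of boundary components. Suppose that a sequence of corner blowups $X'\to X$ factors through $Y_l$, with $l<m$. Apply Lemma \ref{monomial} to the pullbacks to $X'$ of the boundary components of $Y_l$. The ideal of the center of $Y_{l+1}\to Y_l$ is locally a sum of ideals of such components, so after these further corner blowups it generates an invertible ideal. The longer sequence therefore factors through $Y_{l+1}$. The factorization preserves interiors, so it is a map of log schemes. Cofinality follows by induction on $l$.

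Theorem \ref{blowup} and (L4) now show that the natural map
\[H^i(\sX,F)=H^i_\sNis(\fX,\Flog)\to H^i_\dNis(\fX,a_\dNis\Flog)\]
is bijective for all $i$. The case $i=0$ says that $\Flog$ is a dividing Nisnevich sheaf. By Theorem \ref{cube}, its cohomology is $\bcube$-invariant on $\SmlSm$, and hence on $\lSm$ by (L3). The last assertion follows from (L5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $F\in\RSCNis$ put $\Log(F)=(\omegaCI F)^{\log}$. By \S\ref{prelim}(\ref{omega}) and (L2), its restriction to schemes with trivial log structure is $F$, as a sheaf with transfers. Theorem \ref{represent} gives the strict $\bcube$-invariance and, for $\fX=(X,\triv)$, the required isomorphism.

Restriction to trivial log structures defines a map
\[\Hom_{\dNST}(\Log(F),\Log(G))\to\Hom_{\RSCNis}(F,G),\]
which is left inverse to the map induced by $\Log$. It is also injective, by (L3) and because $\Log(G)(\fX)\to G(\sX^\circ)$ is injective for $\fX\in\SmlSm$. Hence $\Log$ is fully faithful.

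Finally, let $0\to F\to G\to H\to0$ be exact in $\RSCNis$. By \S\ref{prelim}(\ref{omega}), Proposition \ref{acyclic} applies to the complex
\[0\to\omegaCI F\to\omegaCI G\to\omegaCI H\to0.\]
So $0\to\Log(F)\to\Log(G)\to\Log(H)\to0$ is an exact sequence of strict Nisnevich sheaves on $\SmlSm$. This means that it is left exact on sections, and that every section of $\Log(H)$ lifts to $\Log(G)$ on a strict Nisnevich covering. Such a covering is a dividing Nisnevich covering, so by (L3) the sequence is exact in $\dNST$.
\end{proof}

\end{document}
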